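\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\conn}{\mathbin{\#}}
\newcommand{\bconn}{\mathbin{\natural}}
\newcommand{\pt}{\{\mathrm{pt}\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{T:sphere}}
\newtheorem*{introB}{Theorem~\ref{T:sphere-smooth}}
\newtheorem*{introC}{Theorem~\ref{T:torus}}

\title{Elementary counterexamples to Dehn's lemma in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ray and Ruberman proved that a $2$-sphere in the boundary of a $4$-manifold $W$
can be null-homotopic in $W$ without bounding a locally flat ball, whether or
not the sphere separates $\partial W$. We give a short proof that uses only
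classical algebraic topology and group theory. Their non-separating example
depends on Freedman's work and on a non-extended Hermitian form, and is not
smoothable. Ours is smooth, is built by surgery on three circles, and is
detected by an Euler characteristic count. We also give brief proofs of their
counterexamples for incompressible tori, and of their results distinguishing
smooth from topological balls and solid tori.
\end{abstract}

\maketitle

\section{Introduction}

By Dehn's lemma, a simple closed curve on the boundary of a $3$-manifold spans
an embedded disk as soon as it spans a singular one. Ray and Ruberman~\cite{RR}
studied the corresponding question one dimension higher, with the curve
replaced by a sphere or a torus in the boundary of a compact $4$-manifold $W$,
and the disk by a ball or a solid torus. They showed that the answer is
negative. Our purpose is to give a simpler proof. Throughout, topological
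embeddings are locally flat, and balls and solid tori in $W$ are properly
embedded.

The main result concerns spheres. It is \cite[Theorem 2.3]{RR}, except that the
manifold in the second part is there only topological.

\begin{introA}
Dehn's lemma fails for both separating and non-separating spheres.
\begin{enumerate}
\item Some smooth simply connected $4$-manifold $W$ has an essential separating
sphere $S\subset\partial W$ that is null-homotopic in $W$ and bounds no
topologically embedded ball.
\item Some smooth $4$-manifold $W$ has boundary $S^1\times S^2$, where
$S=\pt\times S^2$ is null-homotopic in $W$ and bounds no topologically embedded
ball.
\end{enumerate}
\end{introA}

For completeness we also prove the other counterexamples announced in the
introduction of~\cite{RR}, namely Theorems 2.6, 3.1 and 3.3 of that paper. We
do not revisit its general sufficient conditions for embedding, or its
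application to corks.

\begin{introB}
Some smooth simply connected $4$-manifold, bounded by a homology sphere, has a
sphere in its boundary that bounds a topologically embedded ball and no
smoothly embedded one.
\end{introB}

\begin{introC}
Each of the following occurs for some smooth contractible $4$-manifold $W$ and
some incompressible torus $T\subset\partial W$.
\begin{enumerate}
\item The inclusion of $T$ extends to a map $S^1\times D^2\to W$, yet $T$ bounds
no topologically embedded solid torus.
\item $T$ bounds a topologically embedded solid torus and no smoothly embedded
one.
\end{enumerate}
\end{introC}

In~\cite{RR}, the separating case of Theorem~\ref{T:sphere} rests on a
quadratic residue condition coming from the linking form of a lens space. We
use a manifold with a single $2$-handle, for which the rank of $H_2$ suffices.
Its boundary is one of Moser's reducible surgeries~\cite{Moser}. Lidman and
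Sivek use the same rank argument for Stein fillings
\cite[Proposition 1.4]{LS}.

The non-separating case is the substantial one. The proof in~\cite{RR} has
three ingredients: the form of Hambleton and Teichner~\cite{HT} over
$\Z[t,t^{-1}]$ that is not extended from $\Z$; its realization by a manifold,
which needs Freedman's theory for fundamental group $\Z$; and an equivariant
handle construction that shows $S$ to be null-homotopic. We use none of these.
The null-homotopy follows from Poincar\'e duality, and the ball is excluded by
an inequality for Euler characteristics. That inequality follows the method of
Kreck, L\"uck and Teichner~\cite{KLT} for disproving the Kneser conjecture in
dimension four. Their examples exploit the discovery of Hog, Lustig and
Metzler~\cite{HLM} that torsion of coprime orders can save a relator in a free
product. What we add is to send such a relator around a circle factor, so that
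a counterexample to the Kneser conjecture can be cut out of the infinite cyclic
cover.

The manifolds in Theorem~\ref{T:torus} belong to the family used in~\cite{RR},
and we take their description from Gompf~\cite{Gompf}. The simplification here
is to cut the $4$-manifold along the putative solid torus. Both parts then
reduce to standard facts about slice knots, with no handle diagrams or Stein
structures.

\section{Dehn's lemma for $2$-spheres}\label{S:spheres}

Apart from one covering space, all $4$-manifolds below are compact, connected
and oriented. An embedded ball or solid torus in such a manifold $W$ is
two-sided, hence bicollared, and it separates $W$ if $H^1(W;\Z)=0$. Surgery on
a circle means replacing a neighborhood $S^1\times B^3$ by $D^2\times S^2$,
with either framing unless one is specified. Its effect on the fundamental
group is to kill the class of the circle.

We need one lemma to produce a null-homotopy and one to obstruct a splitting.

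\begin{lemma}\label{L:null}
If $\partial W=S^1\times S^2$ and $\pi_1(\partial W)$ maps isomorphically onto a
free factor of $G=\pi_1(W)$, then $\pt\times S^2$ is null-homotopic in $W$.
\end{lemma}

\begin{proof}
A crossed homomorphism on a free factor extends to the whole group, so
$H^1(W;\Z G)\to H^1(\partial W;\Z G)$ is onto. By Poincar\'e--Lefschetz duality,
so is $H_3(W,\partial W;\Z G)\to H_2(\partial W;\Z G)$. Hence
$H_2(\partial W;\Z G)\to H_2(W;\Z G)=\pi_2(W)$ is zero.
\end{proof}

For a prime $p$ and a finitely presented group $G$, put
\[
d_p(G)=\dim H^2(G;\F_p)-\dim H^1(G;\F_p).
\]
This is additive under free products, and $d_p((\Z/p)^2)=3-2=1$. Dividing $G$
by a finite normal subgroup of order prime to $p$ does not change its mod $p$
cohomology, and so does not change $d_p$.

\begin{lemma}[compare \cite{KLT}]\label{L:euler}
Let $X$ be obtained from $\conn^g(S^1\times S^3)$ by $r$ surgeries on circles.
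If $X$ is homeomorphic to $X_1\conn X_2$, then for any primes $p$ and $q$,
\[
d_p(\pi_1X_1)+d_q(\pi_1X_2)\le r-g .
\]
\end{lemma}

\begin{proof}
The manifold $X$ bounds a $5$-dimensional handlebody $N$ with one $0$-handle,
$g$ $1$-handles and $r$ $2$-handles, and $\pi_1X=\pi_1N$. Use $\F_p$
coefficients, and let $f\colon X_1\to K(\pi_1X_1,1)$ be the classifying map.
Its composite with the collapse $X\to X_1$ factors up to homotopy through $N$,
and so vanishes on $H^4$. The collapse has degree one, so $f^*$ itself vanishes
on $H^4$. Therefore $f^*H^2(\pi_1X_1)$ is isotropic for the nonsingular cup
product pairing on $H^2(X_1)$, and has at most half its dimension. Since $f^*$
is bijective on $H^1$ and injective on $H^2$,
\[
\chi(X_1)-2=\dim H^2(X_1)-2\dim H^1(X_1)\ge 2d_p(\pi_1X_1).
\]
Likewise $\chi(X_2)-2\ge 2d_q(\pi_1X_2)$. The left sides add up to
$\chi(X)-2=2(r-g)$.
\end{proof}

\begin{theorem}\label{T:sphere}
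Dehn's lemma fails for both separating and non-separating spheres.
\begin{enumerate}
\item Some smooth simply connected $4$-manifold $W$ has an essential separating
sphere $S\subset\partial W$ that is null-homotopic in $W$ and bounds no
topologically embedded ball.
\item Some smooth $4$-manifold $W$ has boundary $S^1\times S^2$, where
$S=\pt\times S^2$ is null-homotopic in $W$ and bounds no topologically embedded
ball.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Let $K$ be the $(2,3)$ curve on a Heegaard torus $F\subset S^3$. Form $W$ by
attaching a $2$-handle to $B^4$ along $K$, with the framing given by $F$. The
annulus $F-\nu(K)$ and two meridian disks of the surgery solid torus make up a
separating sphere $S\subset\partial W$. Each side of $S$ is a Heegaard solid
torus with a $3$-dimensional $2$-handle attached along $K$. Thus $S$ splits
$\partial W$ as $Y_1\conn Y_2$, with $H_1(Y_1)=\Z/2$ and $H_1(Y_2)=\Z/3$, and in
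particular is essential. Being null-homologous in the simply connected manifold
$W\simeq S^2$, it is null-homotopic.

A ball bounded by $S$ would give $W=W_1\bconn W_2$ with $\partial W_i=Y_i$. As
$\widetilde H_*(W_1)\oplus\widetilde H_*(W_2)=\widetilde H_*(S^2)=\Z$, one of the
$W_i$ would be acyclic, and its boundary would be a homology sphere. Neither
$Y_i$ is one.
\end{proof}

\begin{proof}[Proof of (2)]
\emph{The group.} Let
\[
\Gamma=\langle a,b\mid b^6=1,\ bab^{-1}=a^7\rangle .
\]
Since $a=b^6ab^{-6}=a^{7^6}$, the subgroup $\langle a\rangle$ is finite and
normal, and $\Gamma$ is finite. Write
$\langle a^6\rangle=\langle u\rangle\times\langle v\rangle$, where the order of
$u$ is a power of $2$ and the order of $v$ is odd. Both factors are normal in
$\Gamma$, and $H=\Gamma/\langle u,v\rangle$ is $(\Z/6)^2$. So $H$ and
$\Gamma/\langle u\rangle$ map onto $(\Z/2)^2$ with kernels of odd order, while
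$H$ and $\Gamma/\langle v\rangle$ map onto $(\Z/3)^2$ with kernels that are
$2$-groups. Hence
\begin{equation}\label{E:d}
d_2(H)=d_2(\Gamma/\langle u\rangle)=1,\qquad
d_3(H)=d_3(\Gamma/\langle v\rangle)=1 .
\end{equation}
We will twice use the following observation.
\begin{equation}\label{E:coprime}
\text{If $x$ and $y$ have coprime finite orders, then $xy=1$ if and only if
$x=y=1$.}
\end{equation}

\emph{The manifold.} Let $\Sigma$ be the result of surgery on
$\conn^2(S^1\times S^3)$ along the two relators of $\Gamma$, so that
$\pi_1\Sigma=\Gamma$. The interior connected sum $Q=(S^1\times B^3)\conn\Sigma$
has fundamental group $\Gamma*\langle t\rangle$, where $t$ generates
$\pi_1(\partial Q)$. Its infinite cyclic cover is a chain of blocks
\[
Q_i=([i,i+1]\times B^3)\conn\Sigma,\qquad i\in\Z .
\]
Taking a line $\R\times\pt$ in the boundary as base point, we have
$\pi_1Q_i=\Gamma_i=t^i\Gamma t^{-i}$. Put $u_i=t^iut^{-i}$ and $v_i=t^ivt^{-i}$.
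Choose a circle $c_0$ in the interior of $Q_0\cup Q_1$ representing $u_0v_1$.
By general position we may assume that it projects to an embedded circle
$c\subset Q$. The lifts of $c$ are then disjoint circles
$c_i\subset Q_i\cup Q_{i+1}$ representing $u_iv_{i+1}$.

Let $W$ be the result of surgery on $Q$ along $c$. It is smooth, with boundary
$S^1\times S^2$. By \eqref{E:coprime}, killing $u\cdot tvt^{-1}$ amounts to
killing $u$ and $v$. So $\pi_1W=H*\langle t\rangle$, and $S$ is null-homotopic
by Lemma~\ref{L:null}.

\emph{The obstruction.} Suppose that $S$ bounds a ball, and lift this to a ball
$D$ in the infinite cyclic cover of $W$. That cover is $\bigcup_iQ_i$ surgered
along all the $c_i$. Since $D$ is compact, after a translation there is an
$n\geq2$ such that $D$ meets only those blocks and surgery regions whose index
satisfies $0<i<n$. We may therefore regard $D$ as a properly embedded ball in
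\[
U=\text{$Q_0\cup\dots\cup Q_n$ surgered along $c_0,\dots,c_{n-1}$}.
\]
The boundary of $U$ is the $3$-sphere $\partial([0,n+1]\times B^3)$. The closed
manifold $X=U\cup B^4$ comes from $\conn^{n+1}\Sigma$ by $n$ surgeries, so it is
of the form in Lemma~\ref{L:euler} with $r-g=n$. By \eqref{E:coprime},
\[
\pi_1X=\pi_1U=G_0*\dots*G_n,\qquad
G_0\cong\Gamma/\langle u\rangle,\quad
G_i\cong H\ \ (0<i<n),\quad
G_n\cong\Gamma/\langle v\rangle,
\]
where $G_i$ is the image of $\Gamma_i$.

In particular $H^1(U;\Z)=0$, so $D$ separates $U$. Its boundary, a sphere
$\{s\}\times S^2$, separates the two ends $\{0\}\times B^3$ and
$\{n+1\}\times B^3$ in $\partial U$, so these lie on opposite sides of $D$.
Capping $D$ with an equatorial ball of $B^4$ gives a decomposition
$X=X_1\conn X_2$. The groups $G_0$ and $G_n$ are carried by loops that are based
at the two ends and stay in $Q_0$ and $Q_n$ respectively, and such loops miss
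$D$. Thus we may number the summands so that $G_0$ is conjugate into $\pi_1X_1$
and $G_n$ into $\pi_1X_2$.

By the Grushko--Kurosh theorem \cite[\S3]{SW}, a finitely generated group is a
free product of freely indecomposable groups; the factors are unique up to
order and isomorphism, and those other than $\Z$ are unique up to conjugacy.
The $G_i$ are finite, hence indecomposable. Decomposing $\pi_1X_1$ and
$\pi_1X_2$, we conclude that $\pi_1X_1$ is isomorphic to the free product of
some of the $G_i$, including $G_0$, and $\pi_1X_2$ to the free product of the
rest, including $G_n$. By \eqref{E:d}, every factor of $\pi_1X_1$ has $d_2=1$
and every factor of $\pi_1X_2$ has $d_3=1$. Hence
\[
d_2(\pi_1X_1)+d_3(\pi_1X_2)=n+1>n,
\]
contradicting Lemma~\ref{L:euler}.
\end{proof}

Lemma~\ref{L:null} applies equally to the non-smoothable examples of~\cite{RR},
where it replaces the handle construction. Those examples have fundamental
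group $\Z$, and ours has $(\Z/6)^2*\Z$. We make no claim about smooth examples
with infinite cyclic fundamental group.

To construct topological balls and solid tori where no smooth ones exist, we
use two standard results of Freedman's theory. Neither was needed above.
\begin{enumerate}
\item[(F1)] Every homology $3$-sphere bounds a contractible topological
$4$-manifold \cite{Freedman,FQ}.
\item[(F2)] Two simply connected topological $4$-manifolds with the same
homology sphere as oriented boundary, and with isomorphic even intersection
forms (possibly of rank zero), are homeomorphic relative to the boundary
\cite{Freedman,Boyer}.
\end{enumerate}
In the next proof the example and the smooth obstruction are those
of~\cite{RR}. We use (F2) in place of their $s$-cobordism.

\begin{theorem}\label{T:sphere-smooth}
Some smooth simply connected $4$-manifold, bounded by a homology sphere, has a
sphere in its boundary that bounds a topologically embedded ball and no
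smoothly embedded one.
\end{theorem}

\begin{proof}
Let $P$ be the Poincar\'e sphere and $P^\circ$ the complement of an open ball.
In the acyclic manifold $P^\circ\times I$, do surgery with the spin framing on a
normal generator of the fundamental group. The result $W$ is simply connected,
with boundary $P\conn-P$; let $S$ be the connected sum sphere. The intersection
form of $W$ is even and unimodular of rank two, hence hyperbolic. By (F1) and
(F2), $W$ is homeomorphic relative to the boundary to
$(\Delta\bconn-\Delta)\conn(S^2\times S^2)$, where $\Delta$ is contractible with
boundary $P$. So $S$ bounds a topological ball. A smooth ball would cut off a
smooth spin manifold with boundary $P$ and $b_2\le2$. This is impossible, since
$P$ has Rohlin invariant one, and so any such manifold has signature congruent
to $8$ modulo $16$.
\end{proof}

\section{Dehn's lemma for incompressible tori}\label{S:tori}

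Let $J\subset S^3$ be a nontrivial knot with exterior $E$. The torus
$\partial E\times\{0\}$ divides the boundary of $E\times[-1,1]$ into two copies
$E_+$ and $E_-$ of $E$. Let $W_J$ be obtained from $E\times[-1,1]$ by attaching
a $2$-handle along a meridian $\mu$ on this torus, with framing one more than
that given by the torus (compare~\cite{Gompf}). Since $E$ is a homology circle
whose fundamental group is normally generated by $\mu$, the smooth manifold
$W_J$ is contractible.

On the boundary, this surgery amounts to cutting along the torus and regluing
by a Dehn twist about $\mu$~\cite{Lickorish}. Thus
\[
\partial W_J=E_+\cup_TE_-,
\]
where the two meridians are identified, and the longitudes satisfy
$\lambda_+=\lambda_-\pm\mu$ in $H_1(T)$. As $J$ is nontrivial, $T$ is
incompressible on each side, and hence in $\partial W_J$. As $W_J$ is
contractible, the inclusion of $T$ extends to a map of a solid torus.

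\begin{proposition}\label{P:slice}
If $T$ bounds a topologically (respectively smoothly) embedded solid torus in
$W_J$, then $J$ is topologically (respectively smoothly) slice in an integral
homology ball with boundary $S^3$. In the other direction, if $J$ is
topologically slice in $B^4$, then $T$ bounds a topologically embedded solid
torus in $W_J$.
\end{proposition}

\begin{proof}
A solid torus $V$ bounded by $T$ cuts $W_J$ into pieces $W_\pm$ with
$\partial W_\pm=E_\pm\cup V$. By Mayer--Vietoris, the inclusions induce an
isomorphism
\[
\Z=\widetilde H_*(V)\longrightarrow\widetilde H_*(W_+)\oplus\widetilde H_*(W_-).
\]
So one of the inclusions, say $V\to W_+$, is a homology equivalence. It factors
through $\partial W_+$, which therefore has infinite first homology and must be
the longitudinal filling of $E_+$. We can thus identify $V$ with
$S^1\times D^2$ so that $S^1\times\pt=\mu$. Attach a $2$-handle to $W_+$ along
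$V$ by this identification. The result is acyclic, its boundary is the
meridional filling $S^3$ of $E_+$, and the cocore of the handle is a slice disk
for $J$. All of this is smooth if $V$ is.

Now suppose that $J$ has a topological slice disk in $B^4$. The disk has a
product neighborhood \cite[\S9.3]{FQ}, and its exterior $W_+$ has boundary
$E_+\cup V$, where $V$ is a solid torus with meridian $\lambda_+$. The inclusion
$V\to W_+$ is a homology equivalence whose image normally generates $\pi_1W_+$.
Since $\lambda_+=\lambda_-\pm\mu$, the manifold $E_-\cup V$ is a homology
sphere, and by (F1) it bounds a contractible manifold $W_-$. Then
$W_+\cup_VW_-$ is simply connected and acyclic, with boundary $\partial W_J$. By
(F2) it is homeomorphic to $W_J$ relative to the boundary, and the image of $V$
is the required solid torus.
\end{proof}

\begin{theorem}\label{T:torus}
Each of the following occurs for some smooth contractible $4$-manifold $W$ and
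some incompressible torus $T\subset\partial W$.
\begin{enumerate}
\item The inclusion of $T$ extends to a map $S^1\times D^2\to W$, yet $T$ bounds
no topologically embedded solid torus.
\item $T$ bounds a topologically embedded solid torus and no smoothly embedded
one.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{P:slice} to $W=W_J$. For (1), let $J$ be a trefoil. It
has nonzero signature, so it is not topologically slice in any homology ball.

For (2), let $J$ be the positive untwisted Whitehead double of the right-handed
trefoil. It has Alexander polynomial one, so it is topologically slice in $B^4$
\cite[Theorem 11.7B]{FQ}. On the other hand $\tau(J)=1$~\cite{Livingston},
whereas $\tau$ vanishes on every knot that is smoothly slice in a homology ball
\cite[Theorem 1.1]{OS}.
\end{proof}

\end{document}
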